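\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\re}{\mathrm{Re}}

\begin{document}
\title{Dynamical Fractal in Interacting Quantum Gases in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum systems with discrete scaling symmetry have been predicted to evolve as Weierstrass fractals, within a single-particle picture and only below two spatial dimensions. We prove that the fractal survives for any finite number of bosons or fermions in an attractive $1/r^2$ potential, with a smooth pair interaction of arbitrary strength and with all scattering states kept. The interaction only multiplies the local Weierstrass pattern by an envelope, which is a correlation function of the other particles in the presence of a static impurity. We determine the box and Hausdorff dimensions of the Loschmidt amplitude and of mode occupations, and obtain a sharp criterion that replaces the critical dimension. Dynamical fractals then occur in every dimension. In particular, the central density of a smooth three-dimensional cloud traces a curve of dimension $7/4$.
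\end{abstract}

\maketitle

In a paper of 1950, Kenneth Case examined the Schr\"odinger equation for a $1/r^2$ attraction strong enough to pull a particle into its center~\cite{case}. He found that a phase must be fixed at the origin, and that the bound states then form a geometric tower. Twenty years later Efimov met the same tower in the resonant three-body problem~\cite{efimov}, now the standard example of discrete scaling symmetry (DSS). A geometric tower of frequencies also underlies a much older object, the nowhere differentiable function of Weierstrass. We use it in the two-sided form~\cite{berrylewis}
\begin{align}
W(t)=\sum_{n=-\infty}^{\infty}\epsilon^n b^{-n\alpha}\left(e^{ib^nt}-1\right),\label{W}
\end{align}
with $b>1$, $0<\alpha<1$ and $\epsilon=\pm1$.

Two properties of $W$ matter below. First, it is self-similar, $W(bt)=\epsilon b^\alpha W(t)$, and its increment $\Delta W\equiv W(t+\tau)-W(t)$ is bounded by a constant times $|\tau|^\alpha$. Second, for $\epsilon=1$ the graph of its real part has dimension $2-\alpha$. For the box dimension this is classical~\cite{kmy}. For the Hausdorff dimension it was proved by Shen for integer $b$~\cite{shen}, and recently for all real $b$ by Iuzhakov and by Liu (see Ref.~\cite{liu1}).

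Gao, Zhai and Shi brought the two subjects together~\cite{gao}. Keeping only the deep bound states of one particle in $D$ dimensions, they argued that the Loschmidt amplitude and the zero-momentum occupation are ``dynamical fractals'' of dimension $2-D/2$. They required $D<2$ and a measurement with no length scale of its own. They expected the picture to persist for weak interactions, and left that question open. A related time fractal was proposed for trapped ions~\cite{lee}, and beats between the levels of a tower have been studied in Bose gases~\cite{maki,colussi}. Fractal signals also arise for a particle in a box or on a ring~\cite{berry,wojcik}. On the ring they survive a cubic nonlinearity, because up to a phase its effect is smoother than the signal~\cite{erdogan}. We know of no such result for an interacting gas with DSS.

In this work we solve the interacting problem for smooth pair potentials of any strength. The physical idea is that a particle of very high energy either stays at the center, where it acts on the others as a static impurity, or leaves them at once. We prove this and derive from it the fine structure of three signals. It turns out that the measurement may have a length scale, and that no spatial dimension is excluded.

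{\it Model.} We set $\hbar=2m=1$ and $r=|x|$, and consider $N$ identical bosons or fermions in $D\geq1$ dimensions,
\begin{align}
H&=\sum_j\left[h_j+V_0(x_j)\right]+\sum_{j<k}V(x_j-x_k),\label{H}\\
h&=-\nabla^2-\frac{s_0^2+(D-2)^2/4}{r^2},\qquad s_0>0.\nonumber
\end{align}
We impose \textbf{Condition I: the trap $V_0$ and the even pair potential $V$ vanish at infinity and have bounded continuous derivatives up to second order.} Their sign, strength and range are arbitrary.

In the partial wave $\ell$ (parity for $D=1$), $h$ acts on the reduced radial function $y(r)$ as $-\partial_r^2+(\mu_\ell^2-1/4)/r^2$, where $\mu_\ell^2=\ell(\ell+D-2)-s_0^2$. We take the regular boundary condition when $\mu_\ell^2>0$, and any self-adjoint one in the finitely many other channels. Then $h$ is self-adjoint. So is $H$, which is a bounded perturbation of $H_0=\sum_jh_j$.

We need the following facts about the $s$ wave~\cite{case,dr}. Its boundary condition reads
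\begin{align}
y(r)=(B\psi)\sqrt r\,\sin(s_0\ln r+\varphi)+O(r^{3/2}).\label{bc}
\end{align}
This defines a linear functional $B$, which we set to zero on the other partial waves. Let $\lambda=e^{\pi/s_0}$, $b=\lambda^2$ and $(U\psi)(x)=\lambda^{D/2}\psi(\lambda x)$. In the $s$ wave, $hU=bUh$ and $BU=-\lambda B$. In a suitable unit of length the bound states are
\begin{align}
\psi_n=U^n\psi_0,\quad E_n=-b^n,\quad \psi_0\propto r^{1-D/2}K_{is_0}(r),
\end{align}
with $n\in\mathbb Z$ and $B\psi_0\neq0$. The remaining spectrum is absolutely continuous. Its states, of energy $k^2$ and normalized to $\delta(k-k')$, are $j_k(r)=\sqrt{2/\pi}\,\re[e^{i\eta_k}\mathcal H(kr)]$ with real $\eta_k$. Here $\mathcal H(z)\propto\sqrt zH^{(1)}_{is_0}(z)$ behaves as $e^{iz}$ at infinity. Since $\mathcal H$ is bounded, $j_k(r)$ is bounded uniformly in $k$ and $r$.

The state is $\Psi(t)=e^{-iHt}\Phi$, starting from a normalized symmetric or antisymmetric function
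\begin{align}
\Phi=S(x_1,\dots,x_N)\prod_{j}r_j^{-\nu},\qquad \beta\equiv\frac{D-2\nu}{4}.\label{Phi}
\end{align}
Here $S$ is a smooth, rapidly decaying (Schwartz) function of the $x_j$ and the $r_j$. A smooth cloud has $\nu=0$. The part of $\Phi$ with one particle at the center is $\chi=S(0,x_2,\dots,x_N)\prod_{j\geq2}r_j^{-\nu}$. We require \textbf{Condition II: $0<\beta<1$ and $\chi\neq0$.}

We study three signals. The first is the Loschmidt amplitude $\mathcal L(t)=\langle\Phi|\Psi(t)\rangle$. The second is the occupation $n_f(t)=\langle a_f^\dagger a_f\rangle$ of a normalized mode $f=r^{-\nu'}S'(x)$, with $S'$ of the same type as $S$ and $\beta'=(D-2\nu')/4$. The third is the central density $\mathcal C(t)$, an analog of the three-body contact~\cite{werner}. It is defined by the number of $s$-wave particles per unit radius, which as $r\to0$ equals $r[\mathcal C(t)\sin^2(s_0\ln r+\varphi)+o(1)]$. For the last two signals we add \textbf{Condition III: $0<\beta'<1$ and $S'(0)\neq0$ for $n_f$, and $\beta>1/2$ for $\mathcal C$.}

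{\it Main Result.} We single out particle 1, with coordinate $x$, and regard $\Psi$ as a function of $x$ with values in the Hilbert space of the others. Then $H=h+H'+A(x)$, where $H'$ is the Hamiltonian of the other $N-1$ particles and
\begin{align}
A(x)=V_0(x)+\sum_{j\geq2}V(x-x_j).
\end{align}
The operator $H_*=H'+A(0)$ describes those particles when particle 1 is pinned at the center. We also need the constant $c_\beta=\int\psi_0\,r^{-\nu}d^Dx$. The Mellin transform of $K_{is_0}$ gives
\begin{align}
c_\beta=2^{2\beta-1}\sqrt{\frac{2\Omega_D\sinh\pi s_0}{\pi s_0}}\,
\Big|\Gamma\Big(\beta+\frac{1+is_0}{2}\Big)\Big|^2,
\end{align}
where $\Omega_D$ is the area of the unit sphere. It never vanishes.

Both $n_f$ and $\mathcal C$ have the form $N\|\mathcal M\Psi\|^2$, with a functional $\mathcal M$ acting on particle 1. For $n_f$ we have $\mathcal M=\langle f|$, and we put $c'=S'(0)^*c_{\beta'}$. For $\mathcal C$ we have $\mathcal M=B$, and we put $c'=B\psi_0$ and $\beta'=-1/2$.

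\textbf{Theorem.} Assume Conditions I--III. Let $\alpha=2\beta$ for $\mathcal L$, and $\alpha=\beta+\beta'$ for $n_f$ and $\mathcal C$. Let $\epsilon=-1$ for $\mathcal C$ and $\epsilon=1$ otherwise.

(a) If $\alpha\geq1$, the graph of the signal has dimension one.

(b) If $\alpha<1$, then as $\tau\to0$, uniformly on compact intervals of $t>0$,
\begin{align}
\Delta\mathcal L&=F(t)\,\Delta W+o(|\tau|^\alpha),\label{dL}\\
\Delta\mathcal O&=\re[G(t)\,\Delta W]+o(|\tau|^\alpha),\label{dO}
\end{align}
where $\mathcal O$ stands for $n_f$ or $\mathcal C$. The envelopes are the continuous functions
\begin{align}
F(t)&=Nc_\beta^2\,\langle\chi|e^{-iH_*t}\chi\rangle,\label{F}\\
G(t)&=2Nc_\beta c'\,\langle\mathcal M\Psi(t)|e^{-iH_*t}\chi\rangle.\label{G}
\end{align}

(c) If $\alpha<1$, the graphs of $n_f$ and $\mathcal C$ over every bounded time interval have box dimension $2-\alpha$. So do the graphs of $\re\,\mathcal L$, $\mathrm{Im}\,\mathcal L$ and $|\mathcal L|^2$ over every bounded interval on which $F\not\equiv0$. This includes every interval $[0,T]$, and all bounded intervals if $S(0,\dots,0)\neq0$.

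(d) In (c) the Hausdorff dimension is also $2-\alpha$. For $\mathcal C$ we assume here that $b$ is rational or transcendental.

Equations~\eqref{dL} and \eqref{dO} say that the signals are controlled by $W$, in a sense close to that of Gubinelli~\cite{gubinelli}. The envelope $F$ has the form of the core-hole Green's function of the x-ray edge problem~\cite{nd}. We now prove the theorem. Times lie in a fixed interval $[0,T]$, and constants $C$ do not depend on $n$, $t$ or $\tau$.

{\it Energy Shells.} Choose a smooth even function $g\geq0$ that vanishes outside $1/b<|E|<b$ and satisfies $\sum_{n\in\mathbb Z}g(E/b^n)^2=1$ for $E\neq0$. Then $g(\pm1)=1$. On particle 1 define $g_n=g(h/b^n)$ for $n\geq1$, and $g_0=(1-\sum_{n\geq1}g_n^2)^{1/2}$. In the $s$ wave, each shell $n\geq1$ holds the bound state $\psi_n$ and a band of scattering states. We first show that, in norm as $n\to\infty$,
\begin{align}
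g_n\Phi=b^{-n\beta}\left[U^nu\otimes\chi+o(1)\right],\quad u=c_\beta\psi_0+u_c.\label{tail}
\end{align}
Here $u_c$ is a fixed $s$-wave packet of scattering states with energies between $1/b$ and $b$.

Let $\zeta(r)$ be smooth, equal to 1 for $r\leq1$ and to 0 for $r\geq2$, and put $\rho=\lambda^{-n}$. Write $\Phi=r^{-\nu}\zeta(r)\chi+R$. Near $x=0$ the $k$th derivatives of $R$ are $O(r^{1-\nu-k})$ for $k\leq2$. A function that vanishes near the origin and has two square-integrable derivatives lies in the domain of $h$. Hence
\begin{align}
\|g_nR\|&\leq\|\zeta(r/\rho)R\|+C\rho^2\|h[1-\zeta(r/\rho)]R\|\nonumber\\
&\leq Cn\,(\rho^{2\beta+1}+\rho^2),
\end{align}
which is $o(b^{-n\beta})$ because $\beta<1$. For the leading term, scaling gives
\begin{align}
g_n[r^{-\nu}\zeta(r)]=b^{-n\beta}U^ng(h)\,[r^{-\nu}\zeta(r/\lambda^n)].
\end{align}
The change of the last bracket from $n$ to $n+1$ is $b^{n\beta}U^{-n}$ applied to a fixed smooth function supported in an annulus. Since $g(E)\leq b|E|$, its image under $g(h)$ has norm $O(b^{n(\beta-1)})$, which is summable. Thus $g(h)[r^{-\nu}\zeta(r/\lambda^n)]$ has a limit $u$. Its overlap with $\psi_0$ is $c_\beta$, and Eq.~\eqref{tail} follows.

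{\it Energy Transfer.} The interaction moves a particle between shells, and we must show that this does not disturb Eq.~\eqref{tail}. Write $\|\xi\|_h=\|\xi\|+\|h\xi\|$. For any fixed $0<\theta<1$ we claim that
\begin{align}
\|[g_n,A]\xi\|\leq C\lambda^{-n}\min\left\{\|\xi\|,\ \lambda^{-n\theta}\|\xi\|_h\right\}.\label{comm}
\end{align}
The difficulty is that $\nabla\xi$ need not be square integrable at the origin, even when $h\xi$ is.

We use two estimates on the domain of $h$. With $1_{(\cdot)}$ an indicator function, they are
\begin{align}
\|r^{-\theta}\xi\|&\leq C\|\xi\|_h,\label{hardy}\\
\|1_{r>\rho}\nabla\xi\|^2&\leq\|\xi\|\|h\xi\|+C\|1_{r>\rho/2}\,\xi/r\|^2.\label{grad}
\end{align}
For $\mu_\ell^2>0$, Eq.~\eqref{hardy} follows from Hardy's inequality $h\geq\mu_\ell^2/r^2$. In the other channels, variation of constants in the radial equation gives $|y(r)|\leq C\sqrt r\,(1+|\ln r|)\|\xi\|_h$ for $r\leq1$, with no logarithm in the $s$ wave. Equation~\eqref{grad} follows on integrating $\re\langle\omega^2\xi|h\xi\rangle$ by parts, with $\omega=1-\zeta(2r/\rho)$.

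Since $A(0)$ commutes with $g_n$, we may replace $A$ by $A(x)-A(0)=A_{\rm in}+A_{\rm out}$, where $A_{\rm in}=\zeta(r/\rho)[A(x)-A(0)]$. The inner part is supported in $r\leq2\rho$ and has norm at most $C\rho$. It therefore obeys the first bound in Eq.~\eqref{comm}. It obeys the second by Eq.~\eqref{hardy}, applied to $\xi$ and to $g_n\xi$.

The outer part vanishes for $r\leq\rho$, so it preserves the domain of $h$. Its gradient is bounded by $C$ and its Laplacian by $C(1+1/r)$. By Eq.~\eqref{grad}, the commutator $K=[h,A_{\rm out}]$ satisfies
\begin{align}
\|K\xi\|\leq C\big(\|\xi\|+\sqrt{\|\xi\|\|h\xi\|}+\|1_{r>\rho/2}\,\xi/r\|\big).\label{K}
\end{align}
Now write $g_n=\tilde g(h/b^n)Q$, with $\tilde g(E)=(E+i)g(E)$ and $Q=(h/b^n+i)^{-1}$. We have
\begin{align}
[Q,A_{\rm out}]&=-b^{-n}QKQ,\nonumber\\
[e^{izh},A_{\rm out}]&=i\int_0^ze^{i(z-z')h}Ke^{iz'h}dz'.\nonumber
\end{align}
Expanding the smooth function $\tilde g$ in a Fourier integral then gives
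\begin{align}
\|[g_n,A_{\rm out}]\xi\|\leq Cb^{-n}\sup_z\|K\xi_z\|,\quad \xi_z=e^{izh}Q\xi.
\end{align}
Since $\|\xi_z\|\leq\|\xi\|$ and $\|h\xi_z\|\leq b^n\|\xi\|$, Eq.~\eqref{K} gives $\|K\xi_z\|\leq C\lambda^n\|\xi\|$. Since also $\|\xi_z\|_h\leq\|\xi\|_h$, Eqs.~\eqref{K} and \eqref{hardy} give $\|K\xi_z\|\leq C\lambda^{n(1-\theta)}\|\xi\|_h$. This proves Eq.~\eqref{comm}.

We apply it to the Duhamel formula
\begin{align}
g_n\Psi(t)={}&e^{-iHt}g_n\Phi\nonumber\\
&-i\int_0^te^{-iH(t-t')}[g_n,A]\Psi(t')\,dt'.\label{duh}
\end{align}
Suppose that $\|g_m\Psi(t)\|\leq Cb^{-m\sigma}$ for all $m$ and $t$, with $0<\sigma\leq\beta$. Inserting $\Psi=\sum_mg_m^2\Psi$, we bound the integral by
\begin{align}
C\lambda^{-n}\sum_mb^{-m\sigma}\min\{1,\lambda^{-n\theta}b^m\}\leq Cb^{-n(1+\theta\sigma)/2}.\nonumber
\end{align}
The final bound also holds for $\sigma=0$, by norm conservation and the first bound in Eq.~\eqref{comm}. The exponent $\sigma$ therefore improves to $\min\{\beta,(1+\theta\sigma)/2\}$. Choose $\theta$ so that $(1+\theta\beta)/2>\beta$, which is possible because $\beta<1$. Starting from $\sigma=0$, we reach $\sigma=\beta$ in finitely many steps. Thus
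\begin{align}
\|g_n\Psi(t)\|\leq Cb^{-n\beta},\label{apriori}
\end{align}
and the integral in Eq.~\eqref{duh} is $o(b^{-n\beta})$. The interaction strength enters only through the constants.

{\it Pinned and Escaping Particle.} It remains to evolve the two parts of $U^nu\otimes\chi$. For the bound part we replace $A(x)$ by $A(0)$. By Duhamel's formula the error is at most $CT\|r\psi_n\|=O(\lambda^{-n})$.

For the scattering part $v=U^nu_c$ we drop $A$ altogether. The error is at most
\begin{align}
\int_0^T\big\|A\,(e^{-iht}v\otimes e^{-iH't}\chi)\big\|\,dt.\label{err}
\end{align}
We split space at $r=L$. As $|x|\to\infty$, $A(x)$ tends strongly to zero by dominated convergence. The convergence is uniform on the compact set of vectors $e^{-iH't}\chi$, $t\in[0,T]$. The region $r>L$ thus contributes a quantity that vanishes as $L\to\infty$, uniformly in $n$.

For $r<L$ we use Kato's smoothing argument~\cite{kato}. The radial function of $e^{-iht}v$ is $y(r,t)=\int e^{-ik^2t}j_k(r)\hat v(k)dk$, and $\hat v$ is supported in $k\geq\lambda^{n-1}$. Plancherel's theorem in $t$ gives
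\begin{align}
\int|y(r,t)|^2dt=\pi\int|j_k(r)\hat v(k)|^2\frac{dk}{k}\leq C\lambda^{-n}.
\end{align}
This region therefore contributes at most $C(TL\lambda^{-n})^{1/2}$. Letting $n\to\infty$ and then $L\to\infty$, we see that the error \eqref{err} tends to zero. We conclude that, uniformly on $[0,T]$,
\begin{align}
b^{n\beta}g_n\Psi(t)={}&c_\beta e^{ib^nt}\psi_n\otimes e^{-iH_*t}\chi\nonumber\\
&+U^ne^{-ihb^nt}u_c\otimes e^{-iH't}\chi+o(1).\label{key}
\end{align}
The first term is the pinned particle and the second is the escaping one. They are of the same order, so the scattering states cannot be discarded at this stage. They will drop out of the signals at $t>0$, because by the Riemann--Lebesgue lemma
\begin{align}
\langle\xi|e^{-ihb^nt}u_c\rangle\to0\qquad(n\to\infty)\label{RL}
\end{align}
for every fixed $\xi$, uniformly for $t$ bounded away from zero.

{\it Loschmidt Amplitude.} Since $H-H_0$ is bounded, $\Delta\mathcal L=\langle(e^{iH_0\tau}-1)\Phi|\Psi(t)\rangle+O(\tau)$. We write $e^{iH_0\tau}-1$ as a telescoping sum over particles. In the $j$th term we exchange particles 1 and $j$ and insert $\sum_ng_n^2=1$. This gives
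\begin{align}
\Delta\mathcal L&=\sum_{j=1}^N\sum_{n\geq0}X_{jn}+O(\tau),\\
X_{jn}&=\langle(e^{ih\tau}-1)T_j\,g_n\Phi|g_n\Psi(t)\rangle,\nonumber
\end{align}
where $T_j=\prod_{k=2}^je^{ih_k\tau}$ acts on the other particles. By Eq.~\eqref{apriori},
\begin{align}
|X_{jn}|\leq Cb^{-n\alpha}\min\{1,b^n|\tau|\}.\label{size}
\end{align}
For $\alpha\geq1$ the sum is $O(|\tau\ln|\tau||)$, so the graph has dimension one. For $\alpha<1$ it is $O(|\tau|^\alpha)$.

In the latter case, define $m$ by $b^{-m-1}<|\tau|\leq b^{-m}$ and fix an integer $M$. The shells with $|n-m|>M$ contribute at most
\begin{align}
C\big(b^{-M\alpha}+b^{-M(1-\alpha)}\big)|\tau|^\alpha,\label{far}
\end{align}
both to this sum and to $\Delta W$. In the remaining $2M+1$ shells we insert Eqs.~\eqref{tail} and \eqref{key}. Bound and scattering states are orthogonal, the scattering term vanishes by Eq.~\eqref{RL}, and $T_j\chi\to\chi$ as $\tau\to0$. Hence
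\begin{align}
X_{jn}=b^{-n\alpha}\Big[\frac{F(t)}{N}\big(e^{ib^n(t+\tau)}-e^{ib^nt}\big)+o(1)\Big].
\end{align}
Letting $\tau\to0$ and then $M\to\infty$ proves Eq.~\eqref{dL}.

{\it Occupation and Central Density.} Both measurements act on the shells in the same way,
\begin{align}
\mathcal Mg_n=\epsilon^nb^{-n\beta'}\left[\langle U^nu'|+o(1)\right],\quad\langle u'|\psi_0\rangle=c',\label{probe}
\end{align}
with a fixed $s$-wave vector $u'$. For $n_f$ this is Eq.~\eqref{tail} for a single particle. For $\mathcal C$ it holds exactly with $\langle u'|=Bg(h)$, because $BU=-\lambda B$.

To justify $\mathcal C=N\|B\Psi\|^2$, note that the $s$-wave bound $|y(r)|\leq C\sqrt r\|\xi\|_h$ extends to $r\geq1$ by Sobolev's inequality. By scaling, $g_n^2\Psi$ then contributes at most $C\sqrt r\,\lambda^nb^{-n\beta}$ to $y(r)$. This is summable for $\beta>1/2$. The limit $r\to0$ can thus be taken shell by shell, with $B\Psi=\sum_nBg_n^2\Psi$.

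We remove the motion of the other particles by setting
\begin{align}
Y(t)=e^{iH't}\mathcal M\Psi(t),\qquad Z(t)=e^{iH't}e^{-iH_*t}\chi.
\end{align}
Then $\mathcal O=N\|Y\|^2$, and $Z$ is Lipschitz because $H_*-H'$ is bounded. The shell $Y_n=e^{iH't}\mathcal Mg_n^2\Psi$ has derivative $-ie^{iH't}\mathcal Mg_n^2(h+A)\Psi$. By Eqs.~\eqref{apriori} and \eqref{probe}, $\|Y_n\|\leq Cb^{-n\alpha}$ and $\|\dot Y_n\|\leq Cb^{n(1-\alpha)}$. So $\|\Delta Y_n\|$ obeys the bound \eqref{size}, which completes the proof of (a).

For $t$ bounded away from zero, Eqs.~\eqref{key}, \eqref{RL} and \eqref{probe} give
\begin{align}
Y_n(t)=\epsilon^nb^{-n\alpha}\left[c_\beta c'e^{ib^nt}Z(t)+o(1)\right].
\end{align}
For $\alpha<1$ we discard the distant shells as in Eq.~\eqref{far}, and find
\begin{align}
\Delta Y=c_\beta c'Z(t)\,\Delta W+o(|\tau|^\alpha).\label{dY}
\end{align}
Since $\Delta\mathcal O=2N\re\langle Y|\Delta Y\rangle+O(|\tau|^{2\alpha})$, Eq.~\eqref{dO} follows with $G=2Nc_\beta c'\langle Y|Z\rangle$. This proves (b).

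{\it Fractal Dimension.} Let $\mathcal O$ now be any real signal that satisfies $|\Delta\mathcal O|\leq C|\tau|^\alpha$ and Eq.~\eqref{dO}, with a continuous envelope $G$. This covers $\re\,\mathcal L$, $\mathrm{Im}\,\mathcal L$ and $|\mathcal L|^2$, whose envelopes are $F$, $-iF$ and $2\mathcal L^*F$. The bound on $\Delta\mathcal O$ limits both dimensions to at most $2-\alpha$~\cite{falconer}.

Suppose that $G(t_0)\neq0$ at some $t_0>0$, and put $w=\re[G(t_0)W]$. For every $\delta>0$ there is an interval $I_\delta$ around $t_0$ on which
\begin{align}
|\Delta\mathcal O-\Delta w|\leq\delta|\tau|^\alpha.\label{close}
\end{align}
We isolate one frequency of $w$ in the classical way. Take a Schwartz function $q$ whose transform $\int q(z)e^{i\omega z}dz$ equals 1 at $\omega=1$ and vanishes outside $1/b<\omega<b$. Then
\begin{align}
\Big|\int q(z)\,[w(t+b^{-n}z)-w(t)]\,dz\Big|=\frac{|G(t_0)|}{2}\,b^{-n\alpha}.
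\end{align}
Since $|\Delta w|\leq C|\tau|^\alpha$, the range $|z|>z_0$ contributes less than half of this, for a fixed large $z_0$. Hence $w$ varies by at least a constant times $|J|^\alpha$ on every interval $J$. For small $\delta$, so does $\mathcal O$ on every $J\subset I_\delta$. Covering its graph by squares of side $\tau$ then takes at least a constant times $\tau^{\alpha-2}$ squares, and the box dimension is $2-\alpha$. In particular, a signal cannot be constant on an interval unless its envelope vanishes there.

We must still exclude vanishing envelopes. For $n_f$ and $\mathcal C$, Eq.~\eqref{dY} and $\|Z\|=\|\chi\|$ give
\begin{align}
\Delta G=2N|c_\beta c'|^2\|\chi\|^2\,\Delta W^*+o(|\tau|^\alpha).
\end{align}
Thus $\re\,G$ is itself a signal with a nonzero constant envelope, and $G$ cannot vanish on any interval.

For the Loschmidt amplitude, $F(0)>0$, which settles the intervals $[0,T]$. Moreover, up to a constant and the phase $e^{-iV_0(0)t}$, $F$ is the Loschmidt amplitude of $N-1$ particles with initial state $\chi$ and trap $V_0+V$. For $N=1$ it has constant nonzero modulus. If $S(0,\dots,0)\neq0$, induction on $N$ shows that neither $F$ nor $\mathcal L$ vanishes on any interval. Finally, any interval with $F\not\equiv0$ contains a point where $\mathcal L^*F\neq0$, because $\mathcal L$ is not constant where $F\neq0$. This proves (c).

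For (d) we use a recent result of Liu (Theorem~A and Sec.~2.2 of Ref.~\cite{liu2}). Let $b>1$ and $0<\alpha<1$. Let $p$ be a real analytic periodic function for which $\sum_{n\geq0}b^{-n\alpha}p(b^nt)$ is not analytic. Put
\begin{align}
w(t)=\sum_{n\in\mathbb Z}b^{-n\alpha}\,[p(b^nt+z_n)-p(z_n)],\nonumber
\end{align}
where either all $z_n=0$, or $b$ is transcendental and the $z_n$ are arbitrary. Then for each $0<\eta<1$ there is a constant $C_\eta$ such that
\begin{align}
\big|\{t\in J:|w(t)-Y_0|\leq a\}\big|\leq C_\eta|J|\,\big(a/|J|^\alpha\big)^\eta\label{liu}
\end{align}
for all bounded intervals $J$, all levels $Y_0$ and all $a>0$.

For $\epsilon=1$ our $w$ has this form with $p(t)=\re[G(t_0)e^{it}]$. For $\epsilon=-1$ and transcendental $b$ we take the same $p$ and $z_n=n\pi$. For $\epsilon=-1$ and rational $b$ we pair consecutive terms, which gives the base $b^2$ and the periodic function $p(t)-b^{-\alpha}p(bt)$. In each case the lower bound on the variation found above excludes analyticity.

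Equation~\eqref{liu} does not apply to $\mathcal O$ directly, since the error in Eq.~\eqref{close} is much larger than $|\tau|$. We therefore use it one scale at a time, by a subdivision like that in Lemma~3.2 of Ref.~\cite{liu1}. Fix $0<\eta'<\eta<1$, a large integer $M$ and $\delta=M^{-\alpha}$. Given a level $Y_0$, call an interval $J\subset I_\delta$ active if $|\mathcal O-Y_0|\leq|J|^\alpha$ somewhere on it.

Divide $J$ into $M$ equal parts. On an active part, $|\mathcal O-Y_0|\leq CM^{-\alpha}|J|^\alpha$ everywhere, with $C$ independent of $M$. By Eq.~\eqref{close}, a bound of the same form holds for $|w-Y_J|$, with a level $Y_J$ common to all the parts. By Eq.~\eqref{liu}, the active parts then fill a fraction of $J$ that is at most $CM^{-\alpha\eta}\leq M^{-\alpha\eta'}$, once $M$ is large.

Now start from an interval of length $d<1$ and subdivide $k$ times, where $k$ is the largest integer with $(dM^{-k})^\alpha\geq d$. A time at which $|\mathcal O-Y_0|\leq d$ lies in an active interval at every step. Such times therefore have total length at most
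\begin{align}
d\,M^{-k\alpha\eta'}\leq M\,d^{\,1+(1-\alpha)\eta'}.
\end{align}
This bounds the time that the graph over $I_\delta$ spends in any square of side $d$. By the mass distribution principle~\cite{falconer}, its Hausdorff dimension is at least $1+(1-\alpha)\eta'$. Letting $\eta'\to1$ proves (d).

{\it Critical Dimension.} Within our class of quenches, the signal is a fractal if and only if it meets \textbf{Condition IV: $\alpha<1$.} For a smooth cloud and a smooth mode, $\alpha=D/2$. We then recover the dimension $2-D/2$ and the threshold $D=2$ of Ref.~\cite{gao}, now for an interacting gas. The neglect of scattering states and the geometric law for the overlaps, which are conditions there, follow from Eqs.~\eqref{tail}, \eqref{key} and \eqref{RL}. The measurement need not be scale free, since a Gaussian mode of any width and any mean momentum satisfies Condition III.

The threshold $D=2$ belongs to that particular choice of state and measurement, as Table~\ref{tab} shows. For a smooth cloud in three dimensions the Loschmidt amplitude is not a fractal. The central density of the same cloud has $\alpha=3/4-1/2$ and is a fractal of dimension $7/4$. If the particles start in the bound state $e^{-r/a}/r$ of a three-dimensional zero-range well, the Loschmidt amplitude itself has dimension $3/2$. By varying $\nu$, every fractal dimension between 1 and 2 can be obtained in every $D$.

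\begin{table}[t]
\caption{Dimension of the graph for several quenches. The mode $f$ is smooth in the first two rows. In the last row $D/2-1<\nu<D/2$. No entry depends on $N$, $V$, $V_0$ or $s_0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$D$ & initial state & signal & $\alpha$ & dimension\\
\hline
1 & smooth & $\mathcal L$, $n_f$ & $1/2$ & $3/2$\\
2, 3 & smooth & $\mathcal L$, $n_f$ & $D/2$ & 1\\
3 & smooth & $\mathcal C$ & $1/4$ & $7/4$\\
3 & $e^{-r/a}/r$ & $\mathcal L$ & $1/2$ & $3/2$\\
any & $r^{-\nu}$ & $\mathcal L$ & $D/2-\nu$ & $2-D/2+\nu$\\
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Experimental Realizations.} Reference~\cite{gao} proposed a one-dimensional optical potential with $b=3$. Condition I allows one to add a Gaussian trap and, for example, the soft-core interaction of Rydberg-dressed atoms~\cite{henkel}. Through the Bose--Fermi mapping~\cite{girardeau}, the theorem for free fermions also covers the Loschmidt amplitude of hard-core bosons. The effect of the interaction is most easily seen for two bosons that start in the same orbital $\phi=r^{-\nu}S_1(x)$. For $V_0=0$,
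\begin{align}
F(t)=2c_\beta^2|S_1(0)|^2\,\langle\phi|e^{-i(h+V)t}\phi\rangle.
\end{align}
The fine structure of the two-body signal is thus fixed by a one-body problem, whatever the strength of $V$.

A real potential is rounded off at a short distance, and the fractal then extends over a finite range of time scales~\cite{gao}. Our theorem concerns the limit in which this cutoff is removed. If the regularized one-body propagator converges strongly to $e^{-iht}$, the Dyson series in $V$ and $V_0$ shows that $\mathcal L$ and $n_f$ converge uniformly on $[0,T]$. Any fixed range of scales is then reproduced by a small enough cutoff. We have not estimated the rate of convergence.

{\it Conclusions and Outlook.} We have proved that the dynamical fractal persists in a gas with smooth interactions of any strength. The interaction changes the envelope of the Weierstrass pattern but not its dimension. That dimension is fixed by how the initial state and the measurement behave at the center, and fractals occur in every spatial dimension. Only the statement on the Hausdorff dimension relies on Ref.~\cite{liu2}, and for the central density we leave it open at irrational algebraic $b$. Our constants depend on $N$, so the thermodynamic limit needs a separate analysis. Contact interactions of finite strength lie outside Condition I. For them even the definition of $H$ is delicate, because $h$ is unbounded below, and they are the natural next case to study.

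\end{document}
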